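\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.2in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\p{\partial}
\def\A{\mathcal A}
\def\rr{\mathfrak r}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Partial data for reaction-diffusion systems]{Partial data inverse problems for reaction-diffusion systems with unequal diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirichlet-to-Neumann map on an arbitrary open subset of the boundary determines a bounded time-dependent coupling matrix in a parabolic system, if the matrix is known near the initial and final times. The species may diffuse at arbitrarily different rates, the diffusion coefficients are only Lipschitz, and there is no geometric condition. We deduce uniqueness for general nonlinear reaction terms. The proof has two ingredients: (i) a three lines theorem, which shows that the operator intertwining two systems with the same data is bounded, and (ii) a Holmgren type theorem for the Schwartz kernel of this operator, which needs no analyticity. In dimensions two and higher they force the kernel to be supported on the diagonal.
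\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\geq2$, with smooth boundary. Put $M=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\p\Omega$. We study $N\geq1$ species that diffuse in the same medium, each at its own rate. The diffusion is known and is given by
$$\A u=(\A_1u_1,\dots,\A_Nu_N),\qquad \A_i=-\nabla\cdot G_i(x)\nabla,\qquad G_i=d_i\,g.$$
The reaction term $a:\overline M\times\R^N\to\R^N$ is unknown. Our assumptions are as follows.
\begin{itemize}
\item[{\bf(D)}] The real symmetric matrix $g>0$ and the functions $d_1,\dots,d_N>0$ are Lipschitz on $\overline\Omega$. Each difference $d_i-d_j$ vanishes either everywhere or nowhere on $\overline\Omega$.
\item[{\bf(H)}] The function $a(t,x,\mu)$ is continuous, $a(t,x,0)=0$, and the Jacobian $\p_\mu a$ is continuous and bounded.
\end{itemize}
Consider the system
\begin{equation}\label{semi}
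\begin{cases}
\p_tu+\A u+a(t,x,u)=0&\text{on }M,\\
u=f&\text{on }\Sigma,\\
u|_{t=0}=0&\text{on }\Omega.
\end{cases}
\end{equation}
Write $H^{1,2}(M)=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$. For a nonempty open set $\Gamma\subset\p\Omega$, let $\mathcal H_\Gamma$ consist of the elements of the trace space $H^{\frac34,\frac32}(\Sigma)$ that are supported in $(0,T]\times\Gamma$. For each $\R^N$-valued $f\in\mathcal H_\Gamma$, the system \eqref{semi} has a unique solution $u\in H^{1,2}(M)$, and we set
$$\mathcal N_a^\Gamma(f)=\p_\nu u|_{(0,T)\times\Gamma}.$$
\begin{itemize}
\item[{\bf(IP1)}] Does $\mathcal N^\Gamma_a$ determine the reaction term $a$?
\end{itemize}
Unequal rates of diffusion are essential in many models of this form. In particular, they drive Turing's mechanism of pattern formation \cite{Tu}.

For a single equation, the study of (IP1) began with Isakov \cite{Is2}. See \cite{KU} for data on the whole lateral boundary and \cite{ChKi,KLL} for results with partial data. Arbitrary sets $\Gamma$ were first treated by Feizmohammadi, Kian and Uhlmann \cite{FKU}, whose paper is our starting point. They assume that $N=1$, that $\A=-\Delta$, that $a$ is analytic in $\mu$, and that $\p_\mu a(t,x,0)=0$. The last condition makes the linearization at zero the free heat equation. In our first theorem the linear part is unknown as well, except on the set
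$$\mathcal D_\delta=\big((0,\delta)\cup(T-\delta,T)\big)\times\Omega,$$
where $\delta\in(0,T/2)$ is arbitrarily small.

\begin{theorem}\label{thm_semi}
Assume (D) and let $\Gamma\subset\p\Omega$ be nonempty and open. Let $a_1,a_2$ satisfy (H), with $\p_\mu a_1(\cdot,0)=\p_\mu a_2(\cdot,0)$ on $\mathcal D_\delta$ for some $\delta>0$. Let $\kappa\in(0,\infty]$ and suppose that
$$\mathcal N^\Gamma_{a_1}(f)=\mathcal N^\Gamma_{a_2}(f)\qquad\text{for all real }f\in\mathcal H_\Gamma\text{ with }\|f\|_{L^\infty}<\kappa.$$
Then for each $(t,x)\in M$ there is $c>0$ such that $a_1(t,x,\mu)=a_2(t,x,\mu)$ for $|\mu|<c\kappa$. In particular, $a_1=a_2$ if $\kappa=\infty$.
\end{theorem}

Small boundary values give small solutions, by the maximum principle and Gr\"onwall's inequality. After a cutoff in $\mu$, the theorem therefore applies with small $\kappa$ when $\p_\mu a$ is only locally bounded. It follows that small data determine completely a reaction term which is analytic in $\mu$, such as one given by mass action kinetics.

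Theorem \ref{thm_semi} rests on the solution of the linear problem. For $Q\in L^\infty(M;\C^{N\times N})$, let $\Lambda_Q^\Gamma$ be the map $f\mapsto\p_\nu u|_{(0,T)\times\Gamma}$ on $\mathcal H_\Gamma$ obtained when $a(t,x,u)$ is replaced by $Q(t,x)u$ in \eqref{semi}.
\begin{itemize}
\item[{\bf(IP2)}] Does $\Lambda_Q^\Gamma$ determine the matrix $Q$?
\end{itemize}
For one equation, the answer is positive with full data \cite{Is1,ChKi}, and with partial data on sets adapted to a Carleman weight \cite{ChKi,KLL,Bu}. Time-dependent matrix coefficients are recovered from partial data in \cite{BK}. Time-independent scalar coefficients can be recovered from any $\Gamma$ by spectral methods \cite{Bel,CaKa}. For time-dependent potentials and arbitrary $\Gamma$, the problem was posed in \cite{FKU} with $N=1$ and $\A=-\Delta$. It is proved there that the derivative of $Q\mapsto\Lambda_Q^\Gamma$ at $Q=0$ is injective on potentials that vanish on $\mathcal D_\delta$. Under the same assumption on $\mathcal D_\delta$, we prove that the map itself is injective, for every system satisfying (D). This is our main result.

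\begin{theorem}\label{thm_lin}
Assume (D) and let $\Gamma\subset\p\Omega$ be nonempty and open. Let $Q_1,Q_2\in L^\infty(M;\C^{N\times N})$ agree on $\mathcal D_\delta$ for some $\delta>0$. Then
$$\Lambda^\Gamma_{Q_1}=\Lambda^\Gamma_{Q_2}\implies Q_1=Q_2.$$
\end{theorem}

No smallness, symmetry or regularity is asked of $Q_1$ and $Q_2$. A linear change of unknowns extends the theorem to $\p_t-D\Delta+Q$, where $D$ is any constant diagonalizable matrix with positive eigenvalues. Two further consequences follow.

\begin{corollary}\label{cor}
Assume (D) and let $\Gamma\subset\p\Omega$ be nonempty and open.
\begin{itemize}
\item[(i)] At every $Q\in L^\infty$, the derivative of $Q\mapsto\Lambda^\Gamma_Q$ is injective on bounded matrices that vanish on some $\mathcal D_\delta$.
\item[(ii)] With no assumption on $\mathcal D_\delta$, a matrix $Q\in L^\infty$ is determined by the set of quadruples $(u|_{t=0},u|_\Sigma,\p_\nu u|_{(0,T)\times\Gamma},u|_{t=T})$, where $u\in H^{1,2}(M)$ solves $(\p_t+\A+Q)u=0$ and $\supp u|_\Sigma\subset[0,T]\times\Gamma$.
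\end{itemize}
\end{corollary}

Data as in (ii) are used in \cite{ZDJ} for one equation on a conformally transversally anisotropic manifold, with inputs near its front face and measurements near its back face. See also \cite{AAC} for initial and final data on $\R^n$. For purely lateral data, we do not know how to remove the assumption on $\mathcal D_\delta$ from Theorem \ref{thm_lin}.

The elliptic Calder\'on problem with data on an arbitrary open set was recently solved in \cite{OA}, by continuation of a mixed Green kernel. This method was simplified and extended in \cite{CFKU}, and \cite{FK} gives another proof in the isotropic case. These arguments use the spheres or the null cone of a single metric. In our problem the symbols $i\tau+G_j\xi\cdot\xi$ have different characteristic sets, and at short times the signal of a slow species is hidden under the exponentially larger tail that it generates in a fast one. For waves in one space dimension, the presence of two velocities can even destroy uniqueness \cite{BI}.

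We use no special solutions. If two systems have the same data, there is a densely defined operator $J(t)$ that maps the state of the first at time $t$ to the state of the second. It involves running a heat flow backwards. Our first ingredient, Lemma \ref{lem_three}, shows that it is nevertheless bounded. This is an operator norm version of logarithmic convexity \cite{AN}, with the weight of \cite{LP}. The proof is a maximum principle for a $\bar\p$-inequality, a device used in a different way in \cite{FK}.

The second ingredient, Proposition \ref{prop_holm}, says that every exterior normal $(\xi,\eta)$ at a point $(x,y)$ of the support of the kernel of $J$ satisfies
$$G_i(x)\xi\cdot\xi=G_j(y)\eta\cdot\eta\qquad\text{for some }i,j.$$
This is the conclusion of Holmgren's theorem in the form of \cite[Section 8.6]{Ho}, although the coefficients are rough. To prove it, we compose $J$ with a short piece of the flow, which gives a parabolic counterpart of the mixed Green kernel of \cite{OA}. We then study the rate at which this kernel decays. The smoothing plays a role similar to that of the Gaussian regularization in Tataru's theorem \cite{Ta}. Finally, a geometric argument excludes the normals that mix two different diffusivities and shows that $J$ is local. It uses that the unit sphere is connected, and this is where $n\geq2$ is needed.

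\subsection{Organization of the paper}
Section \ref{sec_prelim} contains a Carleman estimate and a reduction to interior data. The operator $J$ is constructed in Section \ref{sec_J}. Section \ref{sec_local} proves the Holmgren type theorem and derives local uniqueness from it. Theorem \ref{thm_lin} and Corollary \ref{cor} are proved in Section \ref{sec_global}, and Theorem \ref{thm_semi} in Section \ref{sec_semi}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Evolution operators}
Let $H=L^2(\Omega;\C^N)$, with inner product linear in the first argument. We write $1_O$ for multiplication by the indicator function of a set $O$. Let $A$ be the positive self-adjoint realization of $\A$, with domain $D(A)=H^2\cap H_0^1$. We extend $Q$ by zero to all $t\in\R$ and denote by $U(t,s)$, $s\leq t$, the strongly continuous evolution operator of $\p_t+A+Q$.

By backward uniqueness \cite{LM}, applied to the system and to its adjoint, $U(t,s)$ is injective and has dense range. Duhamel's formula, applied to a function that is constant in time, shows that for $f\in D(A)$,
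\begin{equation}\label{U_der}
\p_sU(t,s)f=U(t,s)(A+Q(s))f,\qquad \p_tU(t,s)^*f=-U(t,s)^*(A+Q(t)^*)f.
\end{equation}
For $0<\sigma=t-s\leq1$ we have
\begin{equation}\label{U_est}
\|U(t,s)\|_{\rm tr}\leq C\sigma^{-\frac{n+1}2},\qquad \|1_OU(t,s)1_{O'}\|\leq Ce^{-c\dist(O,O')^2/\sigma}.
\end{equation}
For the trace norm bound, note that $\|A^{1/2}U(t,s)\|\leq C\sigma^{-1/2}$ and that $A^{-1/2}$ lies in the Schatten class of order $n+1$. Then split $[s,t]$ into $n+1$ equal parts. For the second bound, put $\varphi=\dist(\cdot,O')$ and optimize over $\lambda>0$ in the energy estimate $\|e^{\lambda\varphi}U(t,s)e^{-\lambda\varphi}\|\leq e^{C(1+\lambda^2)\sigma}$.

\subsection{A Carleman estimate}
Let $G$ be one of the matrices $G_i$, and let $P_h=h\p_\theta-h^2\nabla\cdot G\nabla$ for $h>0$. For a smooth real function $\phi(\theta,x)$, with spatial gradient $\nabla\phi$ and spatial Hessian $\phi''$, put
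$$m=\phi_\theta+G\nabla\phi\cdot\nabla\phi,\qquad
\mathcal L=\phi_{\theta\theta}+4G\nabla\phi\cdot\nabla\phi_\theta+4\phi''(G\nabla\phi,G\nabla\phi).$$

\begin{lemma}\label{lem_carl}
There is $C_0>0$, depending only on $G$, with the following property. Suppose that at a point $(\theta_0,x_0)\in\R\times\Omega$ either $m<0$, or there is a number $\beta$ such that
\begin{equation}\label{pc}
|\nabla\phi|\leq\beta,\qquad\phi''\geq-\beta I,\qquad\mathcal L>C_0\beta\,(|\nabla\phi|^2+|m|).
\end{equation}
Then, for all small $h$ and all $u\in H^{1,2}$ supported in a fixed neighborhood of that point,
$$h^{1/2}\|e^{\phi/h}u\|_{L^2}\leq C\|e^{\phi/h}P_hu\|_{L^2}.$$
If $\phi$ depends smoothly on a parameter, the conclusion is locally uniform in the parameter.
\end{lemma}

\begin{proof}
After a slight increase of $\beta$, the hypothesis holds with a fixed margin near the point, and for nearby values of the parameter. By density we may take $u$ smooth. Put $v=e^{\phi/h}u$, $b=2G\nabla\phi$, $Z=\p_\theta+b\cdot\nabla$ and $\mathcal S=-h^2\nabla\cdot G\nabla-m$. Then
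\begin{equation}\label{conj}
e^{\phi/h}P_hu=\mathcal Sv+hZv+\tfrac h2(\nabla\cdot b)v.
\end{equation}
The real part of the inner product of \eqref{conj} with $v$ is at least $-\int m|v|^2$. This settles the case $m<0$.

Now assume \eqref{pc} and let $\mathcal E=h^2G\nabla v\cdot\nabla\bar v$. Integration by parts gives, with summation over repeated indices,
\begin{multline*}
2\re\langle\mathcal Sv,Zv\rangle=\int\Big((Zm)|v|^2-(\nabla\cdot b)(\mathcal E-m|v|^2)\\
+2h^2\re\,(G^{kl}\p_kb^p\,\p_lv\,\p_p\bar v)-h^2(b\cdot\nabla G)\nabla v\cdot\nabla\bar v\Big).
\end{multline*}
Every term in which a derivative falls on $G$ carries a factor $\nabla\phi$. Hence, with constants depending only on $G$:
\begin{itemize}
\item $Zm=\mathcal L+O(\beta|\nabla\phi|^2)$;
\item $\nabla\cdot b=2\operatorname{tr}(G\phi'')+O(\beta)$;
\item the last two terms equal $4h^2\phi''(G\nabla v,G\nabla\bar v)+O(\beta\mathcal E)\geq-C\beta\mathcal E$.
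\end{itemize}
For suitable $C_0$ and $C_1$ depending only on $G$, and with $\zeta=2\operatorname{tr}(G\phi'')+C_1\beta$, it follows that
$$2\re\langle\mathcal Sv,Zv\rangle\geq\int\big(\mathcal L-C_0\beta(|\nabla\phi|^2+|m|)\big)|v|^2-\int\zeta\,(\mathcal E-m|v|^2).$$
Since $\zeta$ is Lipschitz, the last integral equals $\re\langle\mathcal Sv,\zeta v\rangle+O(h\|h\nabla v\|\|v\|)$. Moreover $\|h\nabla v\|\leq C(\|\mathcal Sv\|+\|v\|)$. Thus, for some $c>0$ and small $h$,
$$\|\mathcal Sv+hZv\|^2\geq\|\mathcal Sv\|^2+h\big(2c\|v\|^2-C\|\mathcal Sv\|\|v\|\big)\geq ch\|v\|^2.$$
The remaining term in \eqref{conj} has norm $O(h\|v\|)$ and is absorbed.
\end{proof}

The next lemma is classical, cf.\ \cite{SS}. We prove it because the same weight has to serve all components.

\begin{lemma}\label{lem_uc}
Let $I$ be an open interval and let $O\subset\Omega$ be open and connected. Suppose that $u\in H^{1,2}_{\rm loc}(I\times O;\C^N)$ satisfies $|\pm\p_tu+\A u|\leq C|u|$ for one choice of sign. If $u=0$ on $I\times O'$ for a nonempty open set $O'\subset O$, then $u=0$.
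\end{lemma}

\begin{proof}
Let $\Xi$ be the closure in $O$ of the spatial projection of $\supp u$. If $\Xi$ is nonempty, there is a closed ball $\{\rho\geq0\}\subset O$, with $\rho=r^2-|x-x_1|^2$, that meets $\Xi$ only at one of its boundary points $x_0$. Take $\phi=e^{\lambda\rho}-1-\theta^4$. At $(0,x_0)$ we may take $\beta=O(\lambda)$, and we have $m=O(\lambda^2)$ and $\mathcal L\geq c\lambda^4-C\lambda^3$. So \eqref{pc} holds for all $G_i$ if $\lambda$ is large.

Let $\chi$ be a cutoff with small support that equals $1$ near $(0,x_0)$. For $t_0\in I$, apply Lemma \ref{lem_carl} to $\chi(\theta,x)u_i(t_0\pm h\theta,x)$ and sum over $i$. The coupling terms carry a factor $h^2$ and are absorbed. The commutator terms are supported in $\supp d\chi\cap(\R\times\Xi)$, where $\phi\leq-2c<0$. Hence $u(t_0\pm h\theta,x)\to0$ in $L^2(\{\chi=1,\ \phi>-c\})$ as $h\to0$. So $u(t_0)$ vanishes on a neighborhood of $x_0$ that is independent of $t_0$. This contradicts $x_0\in\Xi$.
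\end{proof}

\subsection{Reduction to interior data}\label{sec_red}
By pushing a small part of $\Gamma$ outwards, we obtain a smooth bounded connected open set $\widetilde\Omega\supset\Omega$ with $\widetilde\Omega\cap\p\Omega\Subset\Gamma$, and a ball $\omega\Subset\widetilde\Omega\setminus\overline\Omega$. If the added part is small, $g$ and the $d_i$ extend so that (D) holds on $\widetilde\Omega$. We extend $Q_k$ and $a_k$, $k=1,2$, by zero. For $F\in L^2((0,T)\times\omega)$, let $u^{(k)}_F$ solve the $k$-th system, linear or semilinear, on $(0,T)\times\widetilde\Omega$, with right-hand side $F$ and zero initial and boundary values.

\begin{lemma}\label{lem_red}
Let $F$ vanish near $t=0$. Then $f=u_F^{(1)}|_\Sigma$ belongs to $\mathcal H_\Gamma$. If the two Dirichlet-to-Neumann maps agree at $f$, then $u_F^{(1)}=u_F^{(2)}$ on $(0,T)\times\omega$.
\end{lemma}

\begin{proof}
The first claim holds because $\p\Omega\setminus\widetilde\Omega\subset\p\widetilde\Omega$. Let $v$ solve the second system on $M$ with boundary value $f$. Then $v-u_F^{(1)}$ vanishes on $\Sigma$ and its normal derivative vanishes on $(0,T)\times\Gamma$. Its extension by zero therefore lies in $H^{1,2}((0,T)\times\widetilde\Omega)$. Adding this extension to $u_F^{(1)}$ gives a solution of the problem that defines $u_F^{(2)}$.
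\end{proof}

We will prove the following interior result and apply it on $\widetilde\Omega$. Here $U_k$ is the evolution operator for $Q_k$.

\begin{theorem}\label{thm_int}
Assume (D) and let $\omega\subset\Omega$ be a ball. Let $Q_1,Q_2\in L^\infty(M;\C^{N\times N})$ agree on $\mathcal D_\delta$ and on $(0,T)\times\omega$. If
\begin{equation}\label{data}
1_\omega U_1(t,s)1_\omega=1_\omega U_2(t,s)1_\omega\qquad\text{for }0\leq s\leq t\leq T,
\end{equation}
then $Q_1=Q_2$.
\end{theorem}

\section{The intertwining operator}\label{sec_J}
In this section and the next, the hypotheses of Theorem \ref{thm_int} are in force. We let $E$ be the largest connected open set with $\omega\subset E\subset\Omega$ such that $Q_1=Q_2$ almost everywhere on $(0,T)\times E$.

\begin{lemma}\label{lem_ends}
We have $U_1(T,0)=U_2(T,0)$, and for $0\leq t\leq T$,
$$1_EU_1(t,0)=1_EU_2(t,0),\qquad U_1(T,t)1_E=U_2(T,t)1_E.$$
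\end{lemma}

\begin{proof}
The vectors $U_1(\delta,s)1_\omega f=U_2(\delta,s)1_\omega f$, with $0<s<\delta$ and $f\in H$, span a dense subspace of $H$. Indeed, if $v$ is orthogonal to them, the adjoint solution $s\mapsto U_1(\delta,s)^*v$ vanishes on $\omega$, and so $v=0$ by Lemma \ref{lem_uc}. Hence \eqref{data} gives $1_\omega U_1(t,\delta)=1_\omega U_2(t,\delta)$ for $t\geq\delta$.

It follows that $(U_1(t,0)-U_2(t,0))f$ vanishes on $(0,T)\times\omega$ for every $f\in H$. This function solves the homogeneous system wherever $Q_1=Q_2$. By Lemma \ref{lem_uc} it vanishes on $(0,T)\times E$ and on $(T-\delta,T)\times\Omega$, which gives the first two identities. The third follows from the same argument for the adjoint systems, with time reversed.
\end{proof}

\begin{lemma}\label{lem_three}
For a bounded operator $K$ on $H$, let $Y(t)=U_2(t,0)KU_1(T,t)$. There is $C>0$, independent of $K$, such that
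$$\sup_{0\leq t\leq T}\|Y(t)\|\leq C\max\{\|Y(0)\|,\|Y(T)\|\}.$$
\end{lemma}

\begin{proof}
Let $f,f'\in D(A)$. By \eqref{U_der}, the function $\langle Y(t)f,f'\rangle$ is Lipschitz and
\begin{equation}\label{weak}
\frac d{dt}\langle Yf,f'\rangle=\langle Y(A+Q_1)f,f'\rangle-\langle Yf,(A+Q_2^*)f'\rangle.
\end{equation}
Take $\|f\|=\|f'\|=1$. On the strip of points $z=t+ir$ with $0\leq t\leq T$, consider the Lipschitz function
$$\Phi(z)=\langle Y(t)e^{irA}f,e^{irA}f'\rangle.$$
In $2\bar\p\Phi=(\p_t+i\p_r)\Phi$ the terms with a factor $A$ cancel, leaving
$$2\bar\p\Phi=\langle(YQ_1-Q_2Y)e^{irA}f,e^{irA}f'\rangle.$$
Thus $|\Phi|\leq\|Y(t)\|$ and $|\bar\p\Phi|\leq L\|Y(t)\|$, where $L=\|Q_1\|_{L^\infty}+\|Q_2\|_{L^\infty}$.

For $\lambda>0$, let $\mathcal M=\sup_te^{\lambda t^2}\|Y(t)\|$, which is finite. Fix $t_0\in[0,T]$ and put
$$\Psi(z)=\Phi(z)\exp\Big(\lambda t_0^2+2\lambda t_0(z-t_0)+\tfrac\lambda2(z-t_0)^2\Big).$$
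The exponential has modulus $e^{\lambda t^2-\lambda|z-t_0|^2/2}$. So $|\bar\p\Psi|\leq L\mathcal Me^{-\lambda|z-t_0|^2/2}$. Extend $\bar\p\Psi$ by zero outside the strip, and let $R$ be its convolution with $1/(\pi z)$. Then $R$ is continuous and tends to zero at infinity. By scaling, $|R|\leq C_1L\mathcal M\lambda^{-1/2}$ with an absolute constant $C_1$. The function $\Psi-R$ is holomorphic in the strip and tends to zero at infinity. The maximum principle gives
$$e^{\lambda t_0^2}|\langle Y(t_0)f,f'\rangle|=|\Psi(t_0)|\leq e^{\lambda T^2}\max\{\|Y(0)\|,\|Y(T)\|\}+2C_1L\lambda^{-1/2}\mathcal M.$$
Take the supremum over $f$, $f'$ and $t_0$, and choose $\lambda$ with $2C_1L\lambda^{-1/2}\leq\frac12$.
\end{proof}

\begin{proposition}\label{prop_J}
There is a uniformly bounded, strongly measurable family of operators $J(t)$, $t\in\R$, such that $J(t)=I$ for $t\notin(0,T)$ and
\begin{gather}
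J(t)U_1(t,s)=U_2(t,s)J(s)\qquad\text{for }s\leq t,\label{inter}\\
1_EJ(t)=J(t)1_E=1_E.\label{arms}
\end{gather}
Moreover, $Y=J$ satisfies \eqref{weak} on $(0,T)$ in the sense of distributions.
\end{proposition}

\begin{proof}
Let $\mathcal U=U_1(T,0)=U_2(T,0)$. For $\eps>0$, define $Y_\eps$ as in Lemma \ref{lem_three} with $K_\eps=(\mathcal U^*\mathcal U+\eps)^{-1}\mathcal U^*$. The operators $Y_\eps(0)=K_\eps\mathcal U$ and $Y_\eps(T)=\mathcal UK_\eps$ are contractions. Hence $\|Y_\eps(t)\|\leq C$ for all $\eps$ and $t$. Since $\mathcal U$ is injective, $K_\eps\mathcal U\to I$ strongly as $\eps\to0$, and so
$$Y_\eps(t)U_1(t,0)=U_2(t,0)K_\eps\mathcal U\to U_2(t,0)\quad\text{strongly}.$$
The range of $U_1(t,0)$ is dense. Therefore $Y_\eps(t)$ converges strongly to an operator $J(t)$ with $\|J(t)\|\leq C$ and $J(t)U_1(t,0)=U_2(t,0)$. Equation \eqref{weak} passes to the limit. By density again, $J(0)=J(T)=I$ and \eqref{inter} holds on $[0,T]$. Extending $J$ by $I$ gives \eqref{inter} on $\R$.

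Finally, Lemma \ref{lem_ends} yields
$$1_E(J(t)-I)U_1(t,0)=0,\qquad U_2(T,t)(J(t)-I)1_E=(U_1(T,t)-U_2(T,t))1_E=0.$$
Since $U_1(t,0)$ has dense range and $U_2(T,t)$ is injective, \eqref{arms} follows.
\end{proof}

\section{Local uniqueness result}\label{sec_local}
This section is devoted to the following theorem.

\begin{theorem}\label{thm_loc}
Let $B\subset E$ be an open ball with $\overline B\subset\Omega$, and let $p\in\p B$. Then $Q_1=Q_2$ on $(0,T)\times V$ for some ball $V$ centered at $p$.
\end{theorem}

\subsection{The support and the rate of decay}
We write $X=(x,y)$ for points of $\Omega^2=\Omega\times\Omega$. Define a relatively closed set $S\subset\Omega^2$ by saying that $(x,y)\notin S$ if $x$ and $y$ have neighborhoods $O$ and $O'$ with $1_OJ(t)1_{O'}=0$ for almost every $t\in\R$. The set $S$ contains the diagonal, because $J(t)=I$ for $t<0$. By \eqref{arms},
\begin{equation}\label{S_arms}
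\text{if $(x,y)\in S$, and $x\in E$ or $y\in E$, then $x=y$.}
\end{equation}

For $s<t$, put $W(t,s)=U_2(t,s)J(s)$. By \eqref{U_est}, this operator has a matrix kernel $W(t,s,\cdot)\in L^2(\Omega^2)$. By \eqref{inter},
$$W(t,s)=U_2(t,t')W(t',s')U_1(s',s)\qquad\text{for }s<s'<t'<t.$$
So the kernel is an $H^{1,2}_{\rm loc}$ solution of the second system in $(t,x)$, for almost every $(s,y)$. Likewise it solves the transpose of the first system in $(s,y)$, for almost every $(t,x)$. The entries of $w(t,s,X)=W(t,s,X)/\cosh s$ therefore satisfy
\begin{equation}\label{two}
|(\p_t+\A_{i,x})w_{ij}|+|(-\p_s+\A_{j,y})w_{ij}|\leq C|w|\qquad\text{for }s<t.
\end{equation}
For an open set $\mathcal O\subset\Omega^2$ and $\sigma>0$, let
$$\|w(\sigma)\|_{\mathcal O}^2=\int_\R\int_{\mathcal O}|w(s+\sigma,s,X)|^2\,dX\,ds.$$
The \emph{rate of decay} at $X$ is
$$\rr(X)=\sup\Big\{c\in\R:\ \int_0^1e^{2c/\sigma}\|w(\sigma)\|^2_{\mathcal O}\,d\sigma<\infty\ \text{ for some neighborhood $\mathcal O$ of $X$}\Big\}.$$

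\begin{lemma}\label{lem_rate}
The function $\rr$ is lower semicontinuous, with values in $[0,\infty]$, and $S=\{\rr=0\}$.
\end{lemma}

\begin{proof}
Semicontinuity follows from the definition. The bound $\rr\geq0$ follows from \eqref{U_est} and the boundedness of $J$.

Suppose that $1_OJ(s)1_{O'}=0$ for almost every $s$, and let $O_1\Subset O$. Then
$$1_{O_1}W(t,s)1_{O'}=1_{O_1}U_2(t,s)1_{\Omega\setminus O}J(s)1_{O'}.$$
By \eqref{U_est}, this has operator norm $O(e^{-c/\sigma})$ and trace norm $O(\sigma^{-(n+1)/2})$. The squared Hilbert--Schmidt norm is at most the product of the two. So $\rr>0$ on $O_1\times O'$.

Conversely, suppose that $\rr(X)>0$. Then $\|w(\sigma)\|_{O\times O'}\to0$ along a sequence $\sigma\to0$, for some neighborhood $O\times O'$ of $X$. Since $W(s+\sigma,s)\to J(s)$ strongly, Fatou's lemma gives $1_OJ(s)1_{O'}=0$ for almost every $s$.
\end{proof}

Let $\psi$ be a smooth real function near $X_0=(x_0,y_0)$. We call $\psi$ \emph{$(x,i)$-admissible} at $X_0$ if the weight $\psi(x,y_0)/\theta$ satisfies the hypothesis of Lemma \ref{lem_carl} for $G_i$ at $(1,x_0)$. We call it \emph{$(y,j)$-admissible} if $\psi(x_0,y)/\theta$ satisfies that hypothesis for $G_j$ at $(1,y_0)$. We call it \emph{admissible} if, for every pair $(i,j)$, it has at least one of these two properties. Thus each entry $w_{ij}$ may use whichever of its two equations suits it.

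\begin{lemma}\label{lem_touch}
If $\psi\leq\rr$ near $X_0$ and $\psi(X_0)=\rr(X_0)$, then $\psi$ is not admissible at $X_0$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is admissible, and put
$$\phi(\theta,X)=\frac{\psi(X)}\theta-|(\theta-1,X-X_0)|^4,\qquad\theta=\frac{t-s}h.$$
The quartic term does not affect the hypothesis of Lemma \ref{lem_carl} at $(1,X_0)$. Let $\chi(\theta,X)$ be a cutoff with small support that equals $1$ near $(1,X_0)$. At fixed $(s,y)$, the operator $h^2(\p_t+\A_{i,x})$ is $P_h$ with $G=G_i$. At fixed $(t,x)$, the operator $h^2(-\p_s+\A_{j,y})$ is $P_h$ with $G=G_j$. For each $(i,j)$, apply Lemma \ref{lem_carl} to $\chi w_{ij}$ in the variables for which $\psi$ is admissible, and integrate in the others. Sum over $(i,j)$ and absorb the terms from \eqref{two}, which carry a factor $h^2$. With norms in $L^2(dt\,ds\,dX)$, we get
\begin{equation}\label{touch}
h^{1/2}\|e^{\phi/h}\chi w\|\leq C\big\|1_{\supp d\chi}\,e^{\phi/h}(|w|+h|\nabla_Xw|)\big\|.
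\end{equation}

At each point $(\theta_1,X_1)\in\supp d\chi$ we have $\phi(\theta_1,X_1)<c/\theta_1$ for some $c<\rr(X_1)$. On a small box about that point, $\sup\phi<c_1:=\inf c/\theta$. By the definition of $\rr$, the norm of $w$ over the corresponding set of $(t,s,X)$ is $O(e^{-c_1/h})$. Caccioppoli's inequality for the two equations in \eqref{two} gives the same bound for $h\nabla_Xw$ on a smaller box. By compactness, the right-hand side of \eqref{touch} is $O(e^{-3\eps/h})$ for some $\eps>0$.

Choose $r>0$ and a neighborhood $\mathcal O$ of $X_0$ such that $\chi=1$ and $(\psi(X_0)+\eps)/\theta\leq\phi+2\eps$ for $|\theta-1|\leq r$ and $X\in\mathcal O$. Then
$$\int_h^{(1+r)h}e^{2(\psi(X_0)+\eps)/\sigma}\|w(\sigma)\|_{\mathcal O}^2\,d\sigma\leq Ch^{-1}e^{-2\eps/h}.$$
Summing over $h=(1+r)^{-k}$ for large $k$ gives $\rr(X_0)\geq\psi(X_0)+\eps$, a contradiction.
\end{proof}

\subsection{A Holmgren type theorem}

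\begin{proposition}\label{prop_holm}
Let $\rho$ be a real $C^{1,1}$ function near $X_0=(x_0,y_0)\in S$, and suppose that $\rho|_S$ has a local maximum at $X_0$. Let $(\xi,\eta)=\nabla\rho(X_0)$. Then
$$G_i(x_0)\xi\cdot\xi=G_j(y_0)\eta\cdot\eta\qquad\text{for some }i,j.$$
\end{proposition}

\begin{proof}
Suppose not. Replace $\rho$ by $\nabla\rho(X_0)\cdot(X-X_0)-C|X-X_0|^2$ with $C$ large. Then $\rho$ is smooth, $\rho(X_0)=0$, and for a small closed ball $\mathcal B$ centered at $X_0$,
\begin{equation}\label{strict}
S\cap\mathcal B\cap\{\rho\geq0\}=\{X_0\}.
\end{equation}
Put $\alpha_i=G_i(x)\nabla_x\rho\cdot\nabla_x\rho$ and $\alpha'_j=G_j(y)\nabla_y\rho\cdot\nabla_y\rho$. After shrinking $\mathcal B$, there is $\eps>0$ such that
\begin{equation}\label{gap}
\max\{\alpha_i,\alpha_j'\}\geq\eps+(1+\eps)\min\{\alpha_i,\alpha_j'\}\qquad\text{on $\mathcal B$, for all }i,j.
\end{equation}

Consider $\psi=\Theta(\rho)$ at a point of $\mathcal B$ where $\Theta\geq0$, $\Theta'>0$ and $\Theta''\geq0$. Let $\alpha$ be $\alpha_i$ or $\alpha_j'$. For the weight $\psi/\theta$ at $\theta=1$, in the corresponding variable,
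$$m=\alpha\Theta'^2-\Theta,\qquad\mathcal L=2\Theta-4\alpha\Theta'^2+4\alpha^2\Theta'^2\Theta''+O(\Theta'^3).$$
We may take $\beta=O(\Theta')$ in \eqref{pc}, and $|m|=O(\Theta'^2)$ if $m\geq0$. So there is $C_1$, independent of $\Theta$, such that $\psi$ is $(x,i)$-admissible, respectively $(y,j)$-admissible, as soon as one of the following holds:
\begin{itemize}
\item[(a)] $\alpha\Theta'^2<\Theta$;
\item[(b)] $2\Theta-4\alpha\Theta'^2+4\alpha^2\Theta'^2\Theta''>C_1\Theta'^3$.
\end{itemize}

\emph{Step 1: $\rr\geq c\rho_+^\gamma$ on $\mathcal B$ for some $c>0$ and $\gamma\in(1,2)$.}
Choose $\gamma<2$ close to $2$ and $\eps_1>0$ such that
$$q(\lambda):=(\lambda-1)^2-\frac{2-\gamma}\gamma\lambda^2\geq\eps_1\lambda\qquad\text{for }\lambda\geq1+\eps.$$
Let $\Theta(\rho)=c(\rho-\tau)^\gamma$ with $\tau>0$, and consider a point of $\mathcal B$ where $\rho>\tau$. Fix $(i,j)$. If (a) fails for the smaller of $\alpha_i,\alpha_j'$, then by \eqref{gap} the larger one, $\alpha$, satisfies $\alpha\geq\eps$ and $\lambda:=\alpha\Theta'^2/\Theta\geq1+\eps$. Since $\Theta\Theta''=\frac{\gamma-1}\gamma\Theta'^2$, the left-hand side of (b) is
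$$2\Theta\,q(\lambda)\geq2\eps_1\alpha\Theta'^2\geq2\eps_1\eps\,\Theta'^2.$$
As $\Theta'=O(c)$, condition (b) holds if $c$ is small. Hence, for small $c$ and all $\tau>0$, the function $c(\rho-\tau)^\gamma$ is admissible at every point of $\mathcal B\cap\{\rho>\tau\}$.

By \eqref{strict} and Lemma \ref{lem_rate}, we may also take $c$ so small that $\rr\geq c\rho_+^\gamma$ on $\p\mathcal B$. Suppose that this inequality fails somewhere in $\mathcal B$. Then the upper semicontinuous function $\rho-(\rr/c)^{1/\gamma}$ has a maximum $\tau>0$ at an interior point $X_1$. There $\rho>0$, so $\rr(X_1)>0$ and thus $\rho(X_1)>\tau$. The admissible function $c(\rho-\tau)^\gamma$ touches $\rr$ from below at $X_1$. This contradicts Lemma \ref{lem_touch}.

\emph{Step 2: crossing the surface.}
For small $\tau>0$, the function $\frac c2(\rho+\tau)_+^\gamma-\rr$ is positive at $X_0$. Let $b_\tau>0$ be its maximum on $\mathcal B$, attained at $X_\tau$. By Step 1,
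$$c\rho_+^\gamma\leq\rr<\tfrac c2(\rho+\tau)_+^\gamma\qquad\text{at }X_\tau.$$
Hence $0<\rho(X_\tau)+\tau\leq C\tau$, and $\rr(X_\tau)\to0$ as $\tau\to0$. By semicontinuity and \eqref{strict}, $X_\tau\to X_0$. So $X_\tau$ is an interior point of $\mathcal B$ for small $\tau$, and $\Theta(\rho)=\frac c2(\rho+\tau)^\gamma-b_\tau$ touches $\rr$ from below there. At that point $\Theta=\rr\geq0$. Since $1<\gamma<2$, we have $0<\Theta'\to0$ and $\Theta''\to\infty$ as $\tau\to0$. Thus, for small $\tau$, condition (b) holds whenever $\alpha\geq\eps$. By \eqref{gap}, $\Theta(\rho)$ is admissible at $X_\tau$. This again contradicts Lemma \ref{lem_touch}.
\end{proof}

\subsection{Locality of the intertwining operator}

\begin{proposition}\label{prop_diag}
Let $p$ be as in Theorem \ref{thm_loc}. There is a ball $V\subset\Omega$ centered at $p$ such that $S\cap V^2$ is contained in the diagonal.
\end{proposition}

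\begin{proof}
The conclusion of Proposition \ref{prop_holm} is invariant under affine changes of coordinates. After such a change, and after passing to a smaller ball tangent at $p$, we may assume that $g(p)$ is a multiple of the identity, that $E$ contains the open unit ball, and that $p=e_n$. Put $\ell(y)=|y|-1$.

\emph{Step 1: there is a closed ball $V_0\subset\Omega$ centered at $p$ such that}
\begin{equation}\label{cone}
|x-y|\leq C\ell(y)_+\qquad\text{on }S\cap V_0^2.
\end{equation}
Choose $L\geq1$ such that the conclusion of Proposition \ref{prop_holm} implies $|\eta|\leq L|\xi|$. Let $(x_0,y_0)\in S$ be close to $(p,p)$, and let $l>\ell(y_0)_+$ be small. Pick $y_1\in E$ with $|y_1-y_0|<l$, and put
$$\rho(x,y)=-\sqrt{|x-x_0|^2+l^2}-2L|y-y_1|.$$
The set $\{\rho\geq-(1+2L)l\}$ is a compact subset of $\Omega^2$ containing $(x_0,y_0)$. So $\rho|_S$ attains its maximum at a point $(x,y)$ of this set. If $y\neq y_1$, then $|\nabla_y\rho|=2L>L|\nabla_x\rho|$ there, which is impossible. Hence $y=y_1$, and $x=y_1$ by \eqref{S_arms}. Therefore $|x_0-y_1|\leq(1+2L)l$ and $|x_0-y_0|\leq(2+2L)l$. Letting $l\downarrow\ell(y_0)_+$ gives \eqref{cone}.

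\emph{Step 2: $|x-y|=o(\ell(y))$ as $(x,y)\to(p,p)$ in $S$ with $\ell(y)>0$.}
Let $\mathcal K$ be the set of limits of $(x-y)/\ell(y)$ along such sequences. It is compact by \eqref{cone}, and it contains $0$. Along such a sequence $\ell(x)\geq0$ by \eqref{S_arms}, while $\ell(x)=\ell(y)+e_n\cdot(x-y)+o(|x-y|)$. So $z_n\geq-1$ for all $z\in\mathcal K$. The continuous function $\mathsf h(\xi)=\max_{z\in\mathcal K}\xi\cdot z$ therefore satisfies
\begin{equation}\label{h_sign}
\mathsf h\geq0,\qquad\mathsf h(-e_n)\leq1.
\end{equation}

Fix a unit vector $\xi$. Choose $X_k=(x_k,y_k)\to(p,p)$ in $S$, with $\ell_k=\ell(y_k)>0$ and $\xi\cdot(x_k-y_k)/\ell_k\to\mathsf h(\xi)$. Maximize
$$\rho_k(X)=\xi\cdot(x-y)-\mathsf h(\xi)\ell(y)-|X-X_k|^2/\ell_k$$
over $S\cap\{|X-X_k|\leq\ell_k/2\}$. On this set $\ell_k/2\leq\ell(y)\leq3\ell_k/2$, so the definition of $\mathcal K$ gives $\xi\cdot(x-y)-\mathsf h(\xi)\ell(y)\leq o(\ell_k)$ uniformly. Also $\rho_k(X_k)=o(\ell_k)$. Hence the maximum is attained at distance $o(\ell_k)$ from $X_k$. For large $k$ it is a local maximum of $\rho_k|_S$, and the gradient there tends to $(\xi,-\xi-\mathsf h(\xi)e_n)$. Proposition \ref{prop_holm} gives
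$$|\xi+\mathsf h(\xi)e_n|^2\in\{d_i(p)/d_j(p):1\leq i,j\leq N\}.$$
The left-hand side is continuous on the unit sphere, which is connected because $n\geq2$. So it is constant. By \eqref{h_sign}, it is at least $1$ at $\xi=e_n$ and at most $1$ at $\xi=-e_n$. The constant is thus $1$. Evaluating at $\pm e_1,\dots,\pm e_n$ and using \eqref{h_sign} again, we see that $\mathsf h$ vanishes at these vectors. Hence $\mathcal K=\{0\}$.

\emph{Step 3: $x=y$ on $S$ near $(p,p)$.}
Let $\mathcal F$ be a finite symmetric set of unit vectors $e$ that spans $\R^n$, each with $|e\cdot e_n|\geq\frac12$. Then $|z|_*=\max_{e\in\mathcal F}e\cdot z$ is a norm. Put $\varphi(y)=\ell(y)+|y-p|^2$ and
$$S_r=\{(x,y)\in S\cap V_0^2:\ \ell(y)\geq0,\ \varphi(y)\leq2r\}.$$
By Steps 1 and 2, these compact sets shrink to $(p,p)$ as $r\to0$, and $|x-y|_*\leq\eps_rr$ on $S_r$, where $0<\eps_r\to0$. Let $\lambda\in[0,\eps_r]$ be the least number such that
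$$|x-y|_*\leq\Theta(\varphi(y))\ \text{ on }S_r,\qquad\text{where }\Theta(\tau)=\lambda(\tau+r)+\frac{\eps_r}r(\tau-r)_+^2.$$
We claim that $\lambda=0$ for small $r$. Together with \eqref{S_arms}, this gives $x=y$ whenever $(x,y)\in S\cap V_0^2$ and $\varphi(y)\leq r$, and so it proves the proposition.

If $\lambda>0$, equality holds at some $(x,y)\in S_r$. There $x\neq y$, so $\ell(y)>0$ by \eqref{cone}. Also $\varphi(y)<2r$, because $\Theta(2r)>\eps_rr$. So $S$ coincides with $S_r$ near this point, and at $\tau=\varphi(y)$ we have
\begin{equation}\label{slope}
0<\Theta'\leq3\eps_r,\qquad|x-y|_*=\Theta\leq3r\Theta'.
\end{equation}
Choose $e\in\mathcal F$ with $e\cdot(x-y)=|x-y|_*$. Proposition \ref{prop_holm}, applied to $e\cdot(x-y)-\Theta(\varphi(y))$, gives $i$ and $j$ such that
$$G_j(y)(e+\Theta'\nabla\varphi)\cdot(e+\Theta'\nabla\varphi)-G_i(x)e\cdot e=0.$$
For small $r$ this forces $d_i(p)=d_j(p)$, so $G_i\equiv G_j$ by (D). Since $G_i$ is Lipschitz and $\nabla\varphi(p)=e_n$, \eqref{slope} shows that the left-hand side equals $\Theta'\,(2G_i(p)e\cdot e_n+o(1))$ as $r\to0$. This is nonzero for small $r$, a contradiction.
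\end{proof}

\subsection{Proof of Theorem \ref{thm_loc}}
Let $V$ be as in Proposition \ref{prop_diag} and let $\zeta\in C_0^\infty(0,T)$. The bounded operator $K=\int\zeta(t)1_VJ(t)1_V\,dt$ satisfies $1_OK1_{O'}=0$ for disjoint compact sets $O,O'\subset V$. By inner regularity, the same holds for disjoint measurable sets. Hence $K$ commutes with scalar multiplications, and so it is multiplication by a matrix $(k_{ij})\in L^\infty(V)$. By \eqref{weak},
$$|\langle KAf,f'\rangle-\langle Kf,Af'\rangle|\leq C\|f\|\|f'\|\qquad\text{for }f,f'\in C_0^\infty(V;\C^N).$$
Let $\chi,\chi_1\in C_0^\infty(V)$ be real, with $\chi_1=1$ near $\supp\chi$, and let $\xi\in\R^n$. Take $f$ with $j$-th component $e^{\mathrm i\lambda x\cdot\xi}\chi_1$ and $f'$ with $i$-th component $e^{\mathrm i\lambda x\cdot\xi}\chi$, all other components being zero. We find that
$$\int k_{ij}\Big(\lambda^2\chi\,(G_j-G_i)\xi\cdot\xi-\mathrm i\lambda\big(\chi\nabla\cdot(G_i\xi+G_j\xi)+2G_i\xi\cdot\nabla\chi\big)\Big)dx$$
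is bounded for $\lambda\in\R$. So both coefficients of this polynomial vanish. The first gives $k_{ij}=0$ unless $G_i\equiv G_j$. If $G_i\equiv G_j$, the second gives
$$\int k_{ij}\nabla\cdot(\chi G_i\xi)\,dx=0.$$
By approximation, this holds for Lipschitz $\chi$ with compact support in $V$. Every smooth compactly supported vector field on $V$ is a finite sum of such fields $\chi G_i\xi$. So $k_{ij}$ is constant.

By \eqref{arms}, $(k_{ij})=(\int\zeta)I$ on $V\cap E$, and hence on all of $V$. Since $\zeta$ is arbitrary, $1_VJ(t)1_V=1_V$ for almost every $t$. Now \eqref{weak} reduces to $\langle(Q_1-Q_2)f,f'\rangle=0$ for $f,f'\in C_0^\infty(V;\C^N)$. Thus $Q_1=Q_2$ on $(0,T)\times V$. \qed

\section{Proofs of Theorem \ref{thm_lin} and Corollary \ref{cor}}\label{sec_global}

\begin{proof}[Proof of Theorem \ref{thm_int}]
Suppose that $E\neq\Omega$. Since $\Omega$ is connected, some point of $E$ is closer to $\Omega\setminus E$ than to $\p\Omega$. The largest open ball $B\subset E$ centered at that point has $\overline B\subset\Omega$, and it has a boundary point $p\notin E$. By Theorem \ref{thm_loc}, $Q_1=Q_2$ on $(0,T)\times(E\cup V)$. The set $E\cup V$ is open, connected and contains $p$. This contradicts the maximality of $E$.
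\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lin}]
On $\widetilde\Omega$ we have $u_F^{(k)}(t)=\int_0^tU_k(t,s)F(s)\,ds$. Lemma \ref{lem_red} and the strong continuity of $U_k$ give \eqref{data}. The extended matrices both vanish on $(0,T)\times\omega$, so Theorem \ref{thm_int} applies on $\widetilde\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $R$ be a bounded matrix vanishing on $\mathcal D_\delta$. Consider $2N$ species with diffusion $\A\oplus\A$, which satisfies (D), and put
$$Q_1=\begin{pmatrix}Q&0\\0&Q\end{pmatrix},\qquad Q_2=\begin{pmatrix}Q&0\\R&Q\end{pmatrix}.$$
Then $(\Lambda^\Gamma_{Q_2}-\Lambda^\Gamma_{Q_1})(f,f')=\big(0,\frac d{d\tau}\Lambda^\Gamma_{Q+\tau R}f\,|_{\tau=0}\big)$. If the derivative vanishes, Theorem \ref{thm_lin} gives $R=0$.

(ii) Suppose that $Q_1$ and $Q_2$ have the same set of quadruples, and extend them by zero to the time interval $(-1,T+1)$. Take a solution of the first system on this interval, with zero initial value and boundary value supported in $(-1,T+1]\times\Gamma$. On $(0,T)$, replace it by the solution of the second system that has the same quadruple. The result solves the second system on $(-1,T+1)$ and has the same lateral data. So the Dirichlet-to-Neumann maps on $(-1,T+1)$ agree, and Theorem \ref{thm_lin} applies.
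\end{proof}

\section{Proof of Theorem \ref{thm_semi}}\label{sec_semi}
We linearize at nonzero solutions, following \cite{Is2}. As in \cite{FKU}, null controllability is used to obtain agreement near the final time. We work on $\widetilde\Omega$ with real-valued functions and the notation of Section \ref{sec_red}. Norms without a subscript are $L^2$ norms.

Away from $\overline\omega$, each component of $u=u_F^{(k)}$ satisfies $|(\p_t+\A_i)u_i|\leq C|u|$. The energy estimate and finitely many applications of the local parabolic $L^p$ estimates \cite[Chapter IV]{LSU} show that $u$ is continuous on $\overline M$, with
\begin{equation}\label{sup}
\|u_F^{(k)}\|_{C(\overline M)}\leq C_*\|F\|.
\end{equation}

\begin{lemma}\label{lem_control}
Let $0\leq t_1<t_2\leq T$. There is $C>0$ with the following property. Let $v$ solve the first semilinear system on $(t_1,t_2)\times\widetilde\Omega$, with zero source and zero boundary values. Then every $u_0\in L^2(\widetilde\Omega;\R^N)$ is steered from time $t_1$ to the state $v(t_2)$ at time $t_2$ by some source $F\in L^2((t_1,t_2)\times\omega)$ with $\|F\|\leq C\|u_0-v(t_1)\|$.
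\end{lemma}

\begin{proof}
We use the global Carleman estimate of \cite{FI}, which holds for Lipschitz principal coefficients \cite{IY}. There is a function $\psi$, depending only on $\widetilde\Omega$ and $\omega$, for which the following is true. Put
$$\varrho=\frac{e^{\lambda\psi(x)}}{(t-t_1)(t_2-t)},\qquad\vartheta=\frac{e^{\lambda\psi(x)}-e^{2\lambda\|\psi\|_\infty}}{(t-t_1)(t_2-t)}.$$
For each large $\lambda$ there is $C$ such that, for all large $\tau$ and all $z\in H^{1,2}$ vanishing on $\p\widetilde\Omega$,
$$\iint\tau^3\varrho^3e^{2\tau\vartheta}|z|^2\leq C\iint e^{2\tau\vartheta}|(-\p_t+\A_i)z|^2+C\iint1_\omega\tau^3\varrho^3e^{2\tau\vartheta}|z|^2.$$
The weight is the same for all $i$, so we may sum over the components and absorb a bounded coupling matrix. With the energy estimate, this gives an observability inequality for the adjoint system. By duality, $\p_t+\A+Q$ is null controllable from $\omega$, at a cost that is uniform for $\|Q\|_{L^\infty}\leq\|\p_\mu a_1\|_{L^\infty}$.

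For $z\in L^2((t_1,t_2)\times\widetilde\Omega;\R^N)$, put $Q_z=\int_0^1\p_\mu a_1(t,x,v+rz)\,dr$. Let $\mathcal T(z)$ be the set of solutions of $(\p_t+\A+Q_z)\tilde z=F$ that go from $u_0-v(t_1)$ to $0$, with $F$ supported in $\omega$ and bounded as in the statement. These sets are nonempty and convex. They lie in a fixed compact convex subset of $L^2$, by the Aubin--Lions lemma. The graph of $\mathcal T$ is closed, by dominated convergence. Kakutani's theorem gives $z\in\mathcal T(z)$, and $v+z$ is the required solution.
\end{proof}

Put $Q_{k,F}=\p_\mu a_k(t,x,u_F^{(k)})$. The quotient $(u^{(k)}_{F+\eps F'}-u_F^{(k)})/\eps$ solves a linear system with source $F'$. Its coupling matrix is uniformly bounded and tends to $Q_{k,F}$ in measure as $\eps\to0$. So the quotient converges in $C([0,T];L^2)$ to the solution of $(\p_t+\A+Q_{k,F})z=F'$ with zero initial and boundary values.

Suppose that $F$ vanishes near $t=0$ and that $\|F\|<\kappa/C_*$. By \eqref{sup} and Lemma \ref{lem_red},
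\begin{equation}\label{same}
u_F^{(1)}=u_F^{(2)}\qquad\text{on }(0,T)\times\omega.
\end{equation}
Differentiating \eqref{same} with respect to $F$ shows that $Q_{1,F}$ and $Q_{2,F}$ satisfy \eqref{data}.

Fix $(t_0,x_0)\in M$ and $t_+\in(t_0,T)$. Let $F$ vanish near $t=0$ and for $t>t_0$, with $\|F\|<c_1\kappa$. By Lemma \ref{lem_control} with $v=0$, we can add to $F$ a source supported in $t_0\leq t\leq t_+$, so that the sum $\widetilde F$ satisfies $\|\widetilde F\|\leq C\|F\|$ and $u^{(1)}_{\widetilde F}=0$ for $t\geq t_+$. We fix $c_1>0$ so small that $\|\widetilde F\|<\kappa/C_*$. By \eqref{same} and Lemma \ref{lem_uc}, $u^{(2)}_{\widetilde F}=0$ for $t\geq t_+$ as well. Both solutions also vanish near $t=0$. Near the initial and final times, the matrices $Q_{k,\widetilde F}$ therefore equal $\p_\mu a_k(t,x,0)$, and so they agree there. Theorem \ref{thm_int} gives $Q_{1,\widetilde F}=Q_{2,\widetilde F}$. By causality,
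$$Q_{1,F}=Q_{2,F}\qquad\text{for }t<t_0.$$
The same holds for $\tau F$ with $0\leq\tau\leq1$. So the derivatives in $\tau$ of the Lipschitz curves $u^{(1)}_{\tau F}$ and $u^{(2)}_{\tau F}$ solve the same linear problem for $t<t_0$. Integrating in $\tau$ gives $u_F^{(1)}=u_F^{(2)}$ for $t\leq t_0$. Subtracting the two equations and using continuity, we obtain
\begin{equation}\label{value}
a_1(t_0,x_0,\mu_0)=a_2(t_0,x_0,\mu_0),\qquad\text{where }\mu_0=u_F^{(1)}(t_0,x_0).
\end{equation}

It remains to see which values $\mu_0$ occur. Choose $\chi\in C_0^\infty(\Omega)$ with $\chi(x_0)=1$. For $\mu\in\R^N$ and small $\eps\in(0,t_0)$, let $v_\mu$ solve the first system without source, starting from $\chi\mu$ at time $t_0-\eps$. The functions $\A_i\chi$ are bounded. So $v_\mu$ is continuous, and the maximum principle for each component, with Gr\"onwall's inequality, gives
$$\|v_\mu(t_0)-v_{\mu'}(t_0)-\chi(\mu-\mu')\|_{L^\infty}\leq C\eps|\mu-\mu'|.$$
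Fix $\eps$ with $C\eps\leq\frac12$. Since $v_0=0$, the contraction principle shows that every $\mu_0\in\R^N$ equals $v_\mu(t_0,x_0)$ for some $\mu$ with $|\mu|\leq2|\mu_0|$. By Lemma \ref{lem_control} on $(t_0-\eps,t_0)$ with $u_0=0$, there is a source $F$ on that time interval with $u_F^{(1)}(t_0)=v_\mu(t_0)$ and $\|F\|\leq C|\mu_0|$. Hence \eqref{value} holds whenever $|\mu_0|<c_1\kappa/C$. This proves Theorem \ref{thm_semi}. \qed

\end{document}
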